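\documentclass{article}

\usepackage[a4paper,outer=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim}{Claim}

\newcommand{\NK}[1]{\widehat{(K_{#1},-)}}
\newcommand{\cn}{\chi^{-}}
\newcommand{\sm}{\setminus}

\title{A short proof for signed Gy\'arf\'as-Sumner sets of order two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A finite set of signed graphs is a GS (Gy\'arf\'as-Sumner) set if excluding its members as induced subgraphs, up to switching, bounds the balanced chromatic number. Aubian, Ibiapina, Kuffner, Naserasr, Pujol, Robin and Zhou proved that a nontrivial GS set of order 2 consists of $\NK{3}$ or $\NK{4}$ together with a linear forest. They proved the converse for $\NK{3}$, and for $\NK{4}$ when the paths of the forest have at most four vertices. We give a short proof of their theorem. Its main part is a single induction on the length of a path, adapted from recent work of Zhou, Huang and Zhou, which needs neither the structure of cographs nor a lemma on disjoint unions. The induction works for paths of every length. Thus it also proves the conjecture of Aubian et al.\ and completes the classification of GS sets of order 2.
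\end{abstract}

\section{Introduction}

Which induced subgraphs must appear in a graph of large chromatic number? The following theorem of Erd\H{o}s \cite{Erdos59} limits the possible answers.

\begin{theorem}\label{thm:girth}
For all integers $g$ and $c$, some graph has girth larger than $g$ and chromatic number larger than $c$.
\end{theorem}

Hence a finite list of forbidden induced subgraphs can bound the chromatic number only if it includes a forest, and of course it must include a clique. Gy\'arf\'as \cite{Gya75} and Sumner \cite{Sumner81} conjectured that these two conditions suffice. Gy\'arf\'as \cite{Gya87} proved this when the forest is a path.

Aubian et al.\ \cite{AIKNPRZ} asked the same question for signed graphs, and studied lists with two members. The purpose of this work is to give a simpler proof of their main theorem. We begin with the terminology needed to state it.

\subsection{Definitions and notation}

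Graphs are finite and simple. The path on $k$ vertices is denoted $P_k$, and a \emph{linear forest} is a disjoint union of paths. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$. A set of vertices is \emph{connected} if it induces a connected graph, and its \emph{components} are the vertex sets of the components of the graph it induces. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them.

A \emph{signed graph} $\widehat G$ is a graph $G$ in which each edge is declared positive or negative. All the terms above refer to the underlying graph $G$, regardless of signs. The neighbors joined to $v$ by positive and by negative edges form the sets $N^+(v)$ and $N^-(v)$. To \emph{switch} at a set $S$ of vertices is to reverse the signs of the edges with exactly one end in $S$. We say that $\widehat G$ \emph{contains} $\widehat F$ if some induced subgraph of $\widehat G$ can be switched to a copy of $\widehat F$. The graph $G$ with all edges negative is denoted $(G,-)$, and $\widehat{(G,-)}$ stands for any switching of it.

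A set of vertices is \emph{balanced} if each cycle within it has an even number of negative edges. Switching does not affect this property. By a theorem of Harary \cite{Harary53}, a set is balanced if and only if it splits into two parts, possibly empty, such that its negative edges are exactly its edges between the parts. In particular every signed forest can be switched to have only positive edges, so we do not specify signs on forests.

\begin{definition}[\cite{Zaslavsky87,AIKNPRZ}]
For $X\subseteq V(G)$, let $\chi_b(X)$ be the least number of balanced sets covering $X$. The \emph{balanced chromatic number} of $\widehat G$ is $\chi_b(\widehat G)=\chi_b(V(G))$. A finite set $\mathcal F$ of nonempty signed graphs is a \emph{GS set} if $\chi_b$ is bounded on the signed graphs containing no member of $\mathcal F$.
\end{definition}

We call a set of vertices \emph{positive} if it induces no negative edge. Let $\cn(X)$ be the least number of positive sets covering $X$, and let $\cn(\widehat G)=\cn(V(G))$. This is the chromatic number of the graph of negative edges, and it does depend on switching. A positive set is balanced, and a balanced set is the union of two positive sets, so
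\begin{equation}\label{eq:compare}
\chi_b(X)\leq \cn(X)\leq 2\chi_b(X).
\end{equation}
Both parameters are monotone and subadditive. On a union of pairwise anticomplete sets, each equals its largest value on one of the sets.

\section{GS sets of order two}

A set with a member whose underlying graph is $K_1$ or $K_2$ is always a GS set; we call such sets \emph{trivial}. We prove the following.

\begin{theorem}\label{thm:main}
A nontrivial set of two signed graphs is a GS set if and only if one member is $\NK{3}$ or $\NK{4}$ and the other is a linear forest.
\end{theorem}

The main theorem of \cite{AIKNPRZ} is this statement with one restriction: in the ``if'' direction for $\NK{4}$, each component of the forest has at most four vertices. The unrestricted statement is conjectured there. Most of the work in \cite{AIKNPRZ} goes into $\NK{4}$. The path $P_4$ is handled through modules of cographs, and disjoint unions through an induction over partial copies of a forest and their extensions. We replace both arguments by Theorem~\ref{thm:induction}. As it applies to all paths, and every linear forest is an induced subgraph of a path, disjoint unions require no treatment.

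The plan of that induction is due to Zhou, Huang and Zhou \cite{ZHZ}, who used it to partition a graph with no long induced path into few sets of much smaller clique number. We take from them the ordered form of the induction hypothesis, the sets $B_k(X)$ of Definition~\ref{def:enter}, and the idea of decomposing until these sets are under control. Their theorem concerns clique number, which is unbounded in our classes, and we do not use it. Here a negative edge plays the role of their large clique. Because an edge has only two ends, their lemma for separating overlapping sets can be replaced by taking the neighbors of one connected set, and their two nested inductions become one. Their final count of clique vertices is replaced by the Gallai--Roy coloring \cite{Gallai68,Roy67}.

The examples of Section~\ref{sec:necessary} and the passage to a neighborhood in Lemma~\ref{lem:tame} come from \cite{AIKNPRZ}. We prove them again, so that Theorem~\ref{thm:main} relies only on the theorems of Erd\H{o}s and Harary stated above.

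\section{Signed graphs of large balanced chromatic number}\label{sec:necessary}

Four signed graphs are enough for the ``only if'' direction.

\begin{proposition}\label{prop:necessary}
If $\{\widehat F_1,\widehat F_2\}$ is a nontrivial GS set, then one member is $\NK{3}$ or $\NK{4}$ and the other is a linear forest.
\end{proposition}

\begin{proof}
By \eqref{eq:compare}, there is an integer $c$ such that every signed graph with $\cn>c$ contains $\widehat F_1$ or $\widehat F_2$. By Theorem~\ref{thm:girth}, choose a graph $H$ with $\chi(H)>2^c$ and girth larger than $\max\{3,|V(F_1)|,|V(F_2)|\}$.

First, $(K_{c+1},-)$ contains a member, so we may assume $\widehat F_1=\NK{t}$, where $t\geq 3$ by nontriviality.

Second, $(H,-)$ has no triangle, so it contains $\widehat F_2$. By the choice of the girth, $F_2$ is a forest. Being neither $K_1$ nor $K_2$, it is not complete.

Third, take the complete graph on $V(H)$ whose negative edges are the edges of $H$. It does not contain $\widehat F_2$, so it contains $\widehat F_1$. After switching $(K_t,-)$ at a set $S$, the edges inside $S$ and those inside its complement are still negative. As $H$ has no triangle, both sets have at most two vertices. Thus $t\leq 4$.

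Fourth, orient $H$, and put $\varepsilon(x,e)=+1$ if $x$ is the head of the arc $e$ and $\varepsilon(x,e)=-1$ if $x$ is its tail. Let $\widehat L$ be the line graph of $H$, where the edge between two arcs $e,f$ meeting at $x$ has sign $\varepsilon(x,e)\varepsilon(x,f)$. The argument of \cite{HE72} shows that $\cn(\widehat L)>c$. Indeed, suppose the arcs are colored with $c$ colors so that each color class is positive, and assign to each vertex of $H$ the set of colors of the arcs leaving it. The color of an arc $xy$ belongs to the set of $x$ but not to that of $y$. Hence $\chi(H)\leq 2^c$, a contradiction.

A triangle of $\widehat L$ comes from three arcs at one vertex of $H$, so the product of its signs is a square, hence positive. Therefore $\widehat L$ does not contain $\widehat F_1$, and it must contain $\widehat F_2$. A line graph has no induced $K_{1,3}$, so the forest $F_2$ is linear.
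\end{proof}

\section{Negative triangle and paths}

When a path is excluded, it suffices to color neighborhoods. This is the path argument of Gy\'arf\'as \cite{Gya87}; see also \cite{GHM03}.

\begin{lemma}\label{lem:gyarfas}
Let $k\geq 3$. If $G$ has no induced $P_k$ and $\chi_b(N[v])\leq b$ for every vertex $v$, then $\chi_b(\widehat G)\leq (k-2)b$.
\end{lemma}

\begin{proof}
We show by induction on $j\geq1$ that if $X$ is connected, $v\in X$, and no induced $P_{j+2}$ within $X$ starts at $v$, then $\chi_b(X)\leq jb$. The lemma is the case $j=k-2$, applied to each component of $G$.

If $j=1$, then $X\subseteq N[v]$. If $j\geq 2$, let $C$ be a component of $X\sm N[v]$, and choose $w\in X\cap N(v)$ with a neighbor in $C$. An induced $P_{j+1}$ within $C\cup\{w\}$ starting at $w$ could be extended by $v$, so there is none, and $\chi_b(C)\leq (j-1)b$. As this holds for every $C$, we get $\chi_b(X)\leq b+(j-1)b$.
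\end{proof}

\begin{corollary}\label{cor:K3}
Let $k\geq3$. If $\widehat G$ contains neither $\NK{3}$ nor $P_k$, then $\chi_b(\widehat G)\leq k-2$.
\end{corollary}

\begin{proof}
Given $v$, switch so that all edges at $v$ are positive. A negative edge inside $N(v)$ would form a $\NK{3}$ with $v$. Thus $N[v]$ is balanced, and Lemma~\ref{lem:gyarfas} applies with $b=1$.
\end{proof}

\section{\texorpdfstring{$\NK{4}$}{Negative K4} and paths}

Call a signed graph \emph{tame} if, for each negative edge $uv$, the three sets $N^-(u)$, $N^-(v)$ and $N^+(u)\cap N^+(v)$ are positive. These sets cover the common neighbors of $u$ and $v$, so in a tame signed graph
\begin{equation}\label{eq:common}
\cn(N(u)\cap N(v))\leq 3\quad\text{for every negative edge } uv.
\end{equation}

\begin{lemma}\label{lem:tame}
If $\widehat G$ does not contain $\NK{4}$ and all edges at a vertex $r$ are positive, then $N(r)$ induces a tame signed graph.
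\end{lemma}

\begin{proof}
Let $uv$ and $xy$ be negative edges inside $N(r)$. If $x,y\in N^-(u)$, then switching at $\{r\}$ turns $\{r,u,x,y\}$ into $(K_4,-)$. The same holds with $v$ in place of $u$. If $x,y\in N^+(u)\cap N^+(v)$, then switching at $\{u,v\}$ turns $\{u,v,x,y\}$ into $(K_4,-)$.
\end{proof}

It remains to bound $\cn$ on tame signed graphs with no long induced path. In doing so we never switch, and we use tameness only through \eqref{eq:common}.

\subsection{The induction}

\begin{definition}\label{def:enter}
Let $k\geq 1$. A vertex $x\notin X$ \emph{$k$-enters} the set $X$ if some induced $P_k$ starts at $x$ and has all its other vertices in $X$. Let $B_k(X)$ be the set of vertices outside $X$ that have a neighbor in $X$ but do not $k$-enter $X$. The set $X$ is \emph{$k$-good} if $B_k(X)$ is positive.
\end{definition}

We prove two statements together. The first says that deleting a set of bounded $\cn$ makes all components good. The second is the bound we want, strengthened so that only paths starting at their earliest vertex, in a given order, are excluded. Put $a_2=0$, $b_2=1$ and, for $k\geq3$,
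\[
a_k=(3+a_{k-1}+b_{k-1})\,b_{k-1},\qquad b_k=a_kb_{k-1}+k-1 .
\]

\begin{theorem}\label{thm:induction}
In a tame signed graph, the following hold for every $k\geq 2$.
\begin{itemize}
\item[$(D_k)$] Every set $U$ of vertices has a subset $S$ with $\cn(S)\leq a_k$ such that no vertex of $S$ $(k-1)$-enters $U\sm S$, and every component of $U\sm S$ is $k$-good.
\item[$(O_k)$] Let $Z_1,\dots,Z_n$ be disjoint sets of vertices such that, for each $i$, we have $\cn(Z_i)\leq m$ and no vertex of $Z_i$ $k$-enters $Z_{i+1}\cup\dots\cup Z_n$. Then $\cn(Z_1\cup\dots\cup Z_n)\leq mb_k$.
\end{itemize}
\end{theorem}

\begin{proof}
A vertex $2$-enters a set exactly when it has a neighbor there. So every set is $2$-good, and $(D_2)$ holds with $S=\emptyset$. In $(O_2)$ the sets $Z_i$ are pairwise anticomplete, and the bound follows. Now let $k\geq 3$, and assume $(D_{k-1})$ and $(O_{k-1})$.

\begin{claim}
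A connected set $U$ that is not $k$-good has a nonempty subset $S$ with $\cn(S)\leq 3+a_{k-1}+b_{k-1}$ such that no vertex of $S$ $(k-1)$-enters $U\sm S$.
\end{claim}

\noindent\emph{Proof of the claim.}
Choose a negative edge $uv$ with $u,v\in B_k(U)$. Apply $(D_{k-1})$ to $U'=U\sm N(v)$, obtaining a set $S'$. Let $X_1,\dots,X_p$ be those components of $U'\sm S'$ in which $u$ has a neighbor; they are $(k-1)$-good. Define
\[
W=\{u\}\cup X_1\cup\dots\cup X_p,\qquad S=\{x\in U\sm W \mid x\text{ has a neighbor in }W\}.
\]
The set $U\cup\{u\}$ is connected, and $W$ is a proper subset of it because $v$ has a neighbor in $U$. Hence $S\neq\emptyset$. We make one observation using $v$, and one using $u$.

\begin{itemize}
\item[(i)] \emph{No vertex $x\in S$ $(k-1)$-enters any $X_i$.}

Such an $x$ has a neighbor in $X_i$, so it lies in $S'$ or in $N(v)$. It is not in $S'$, whose vertices do not even $(k-2)$-enter $U'\sm S'$. So $x\in N(v)$. As $v$ has no neighbor in $X_i$, placing $v$ in front of the path shows that $v$ $k$-enters $U$, a contradiction.

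\item[(ii)] \emph{Let $W'\subseteq W$ be connected with $u\in W'$, and let $Y\subseteq U$ be anticomplete to $W'$. Then no vertex $x\in S$ with a neighbor in $W'$ $(k-1)$-enters $Y$.}

Otherwise, follow a shortest path from $u$ to $x$ within $W'\cup\{x\}$, and then the path from $x$ into $Y$. The result is an induced path on at least $k$ vertices, so $u$ $k$-enters $U$, a contradiction.
\end{itemize}

The set $U\sm S$ consists of the pairwise anticomplete sets $X_1,\dots,X_p$ and a set $Y$ anticomplete to $W$. A path within $U\sm S$ stays in one of these sets. Thus, by (i), and by (ii) with $W'=W$, no vertex of $S$ $(k-1)$-enters $U\sm S$.

We now bound $\cn(S)$. Every neighbor of $u$ in $U'\sm S'$ lies in $W$, so $S\cap N(u)\subseteq (N(u)\cap N(v))\cup S'$. By \eqref{eq:common}, this gives $\cn(S\cap N(u))\leq 3+a_{k-1}$. Partition $S\sm N(u)$ into $Z_1,\dots,Z_p$ by putting $x$ in $Z_i$ for the least $i$ such that $x$ has a neighbor in $X_i$. By (i) we have $Z_i\subseteq B_{k-1}(X_i)$, so $Z_i$ is positive. By (ii) with $W'=\{u\}\cup X_i$, no vertex of $Z_i$ $(k-1)$-enters $Z_{i+1}\cup\dots\cup Z_p$. Hence $(O_{k-1})$ gives $\cn(S\sm N(u))\leq b_{k-1}$.\hfill$\diamond$

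\medskip
\noindent\emph{Proof of $(D_k)$.}
As long as what remains of $U$ has a component that is not $k$-good, delete from that component the nonempty set given by the claim. Let $S_1,\dots,S_q$ be the deleted sets, in order, and let $S$ be their union. All components of $U\sm S$ are $k$-good. No vertex of $S_i$ $(k-1)$-enters $U\sm(S_1\cup\dots\cup S_i)$, since the path would lie in the component from which $S_i$ was taken. It follows that no vertex of $S$ $(k-1)$-enters $U\sm S$, and that $(O_{k-1})$ applies to $S_1,\dots,S_q$. The latter gives $\cn(S)\leq a_k$.

\medskip
\noindent\emph{Proof of $(O_k)$.}
By splitting each $Z_i$ into $m$ positive sets and treating the $m$ resulting sequences separately, we may assume $m=1$. Put $U_1=Z_1\cup\dots\cup Z_n$. For $i=1,\dots,n$, let $S_i$ be the subset of $U_i$ given by $(D_k)$, and put $U_{i+1}=U_i\sm(S_i\cup Z_i)$. The sets $S_{i+1},\dots,S_n$ lie in $U_i\sm S_i$, so $(O_{k-1})$ gives
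\[
\cn(S_1\cup\dots\cup S_n)\leq a_kb_{k-1}.
\]
It remains to show that $R=U_1\sm(S_1\cup\dots\cup S_n)$ satisfies $\cn(R)\leq k-1$. Note that, for each $i$,
\begin{equation}\label{eq:between}
R\cap(Z_i\cup\dots\cup Z_n)\ \subseteq\ U_i\sm S_i\ \subseteq\ Z_i\cup\dots\cup Z_n .
\end{equation}

Call a path within $R$ \emph{increasing} if its edges are negative and the indices of the sets $Z_i$ holding its vertices strictly increase along it. Suppose $y_1\dots y_k$ is an increasing path. Let $3\leq t\leq k$, with $y_t\in Z_i$. By \eqref{eq:between}, the vertices $y_t,\dots,y_k$ lie in one component $X$ of $U_i\sm S_i$. Again by \eqref{eq:between}, the vertices $y_{t-2}$ and $y_{t-1}$ are outside $X$ and, by hypothesis, neither $k$-enters $X$. Since $y_{t-1}$ is adjacent to $y_t$, it belongs to $B_k(X)$. But $X$ is $k$-good and $y_{t-2}y_{t-1}$ is negative, so $y_{t-2}\notin B_k(X)$. Therefore $y_{t-2}$ has no neighbor in $X$, and in particular none among $y_t,\dots,y_k$. As this holds for each $t$, the path $y_1\dots y_k$ is induced, which contradicts the hypothesis at $y_1$.

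So increasing paths have at most $k-1$ vertices. Color each $y\in R$ by the largest number of vertices of an increasing path ending at $y$. A negative edge within $R$ joins two different sets $Z_i$, and its later end receives the larger color. Hence $\cn(R)\leq k-1$.
\end{proof}

\begin{corollary}\label{cor:K4}
Let $k\geq3$. If $\widehat G$ contains neither $\NK{4}$ nor $P_k$, then $\chi_b(\widehat G)\leq (k-2)b_k$.
\end{corollary}

\begin{proof}
Given a vertex $r$, switch so that all edges at $r$ are positive. By Lemma~\ref{lem:tame}, $N(r)$ induces a tame signed graph. Applying $(O_k)$ in it, with its single vertices as the sets $Z_i$, we get $\cn(N(r))\leq b_k$. Adding $r$ to a positive set keeps it positive, so $\chi_b(N[r])\leq b_k$. This bound does not depend on the switching, and Lemma~\ref{lem:gyarfas} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Proposition~\ref{prop:necessary}. Conversely, a linear forest $F$ is an induced subgraph of $P_k$ for some $k\geq3$, and a signed graph that does not contain $F$ then has no induced $P_k$. Corollaries~\ref{cor:K3} and~\ref{cor:K4} finish the proof.
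\end{proof}

\subsection{The constant for \texorpdfstring{$P_4$}{P4}}

For $k=4$ the induction gives $b_4=471$, whereas \cite{AIKNPRZ} obtains the sharp value $6$. This value is not needed for Theorem~\ref{thm:main}, but it too has a short proof. We use a theorem of Seinsche \cite{Seinsche74}: the vertex set of a connected graph with at least two vertices and no induced $P_4$ splits into two nonempty sets with all possible edges between them.

\begin{proposition}\label{prop:six}
A tame signed graph with no induced $P_4$ satisfies $\cn\leq 6$.
\end{proposition}

\begin{proof}
Let $C(X)$ be the set of vertices adjacent to every vertex of $X$. We show by induction on $|X|$ that each set $X$ splits into six positive sets, possibly empty, the last of which has no negative edge to $C(X)$. If $\cn(X)\leq 5$, leave the last set empty. If $X$ is not connected, combine the partitions of its components. So assume that $\cn(X)\geq 6$ and that $X$ splits into nonempty sets $A,B$ with all edges between them.

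If $\cn(B)\geq4$, then $C(B)$ is positive by \eqref{eq:common}, and it includes $A\cup C(X)$. We take the partition of $B$ and add $A$ to its last set. The case $\cn(A)\geq4$ is symmetric.

Otherwise $\cn(A)=\cn(B)=3$, and it suffices to show that no negative edge joins $C(X)$ to $X$. Suppose $xy$ is one, with $x\in C(X)$ and, say, $y\in A$. Then $B\sm N^-(x)$ is covered by the two positive sets $N^-(y)$ and $N^+(x)\cap N^+(y)$. So $x$ has a negative edge to $B$ as well and, by symmetry, two positive sets cover $A\sm N^-(x)$. Together with $N^-(x)$, five positive sets cover $X$, a contradiction.
\end{proof}

Using this in the proof of Corollary~\ref{cor:K4}, we get $\chi_b\leq 12$ for signed graphs containing neither $\NK{4}$ nor $P_4$.

\section{Conclusion}

The GS sets of order 2 are now all known. After passing to a neighborhood, the proof of Theorem~\ref{thm:main} uses a single consequence of excluding $\NK{4}$: the common neighbors of the ends of a negative edge have bounded $\cn$. The value $3$ in \eqref{eq:common} affects only the constants.

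The best constants remain to be found. Our bound is linear in $k$ when $\NK{3}$ and $P_k$ are excluded, but doubly exponential when $\NK{4}$ and $P_k$ are excluded. We do not know whether a polynomial bound holds in the second case.

\end{document}
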